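\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\As}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\brho}{\boldsymbol\rho}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{An isoperimetric theorem for plasmonic resonances\\ in the nonlocal regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
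\maketitle

\begin{abstract}
We determine how far spatial dispersion can raise the fundamental resonance of a metallic particle. In the quasi-static hydrodynamic Drude model we prove that, for every screening length, the ball is the unique maximiser of the lowest plasmon frequency among bounded Lipschitz domains of given volume in $\R^3$. The relative loss of frequency is at least an absolute constant times the square of the Fraenkel asymmetry, and the exponent two is optimal. The theorem gives the best shape-independent bound on the blue-shifted fundamental resonance, and the exact volume above which every particle supports a surface plasmon. Its two limits are the three-dimensional Szeg\H{o}--Weinberger inequality and the recent $1/6$ inequality for the Neumann--Poincar\'e operator. The proof decomposes the particle into nested equilibrium measures by a Hele-Shaw flow, and builds on them trial charges that follow the screening layer of an arbitrary shape.
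\end{abstract}

\noindent\textbf{Key words.} plasmonic resonances, nonlocal plasmonics, hydrodynamic Drude model, isoperimetric inequality, equilibrium measure, Hele-Shaw flow.

\smallskip
\noindent\textbf{MSC codes.} 35P15, 31B15, 49Q10, 78A25

\section{Introduction}
The resonant frequencies of a small metallic particle are tuned by its shape. Elongating the particle moves its fundamental resonance towards the red, and it can be moved as far as one wishes. How far it can be moved towards the blue is an isoperimetric problem.

In the local quasi-static theory this problem concerns the Neumann--Poincar\'e operator. Miyanishi and Suzuki \cite{MS} conjectured that its largest non-trivial eigenvalue is at least $1/6$, the value for a sphere. Colbrook and Sadeghi \cite{CS} recently proved this for $C^{1,\alpha}$ domains, and inequalities for longer sums of eigenvalues have followed \cite{HF}. For a Drude metal with plasma frequency $\omega_p$, the result says that every particle has a mode at or below $\omega_p/\sqrt3$.

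This bound fails at the nanometre scale. The pressure of the electron gas spreads the induced charge over a screening layer and shifts the resonances to the blue \cite{Ruppin,Raza}. The standard description of the effect is the hydrodynamic Drude model. Its spectral theory on Lipschitz domains was established by Lee, Ruiz and Yu \cite{LRY}, who showed that the spectrum is real and discrete and that there are only finitely many surface modes. For general shapes, the size of the blue shift has been studied by expansion in the screening length $h$ on a fixed smooth particle. The first-order shift was derived formally in \cite{Schnitzer,LRY}, and rigorous expansions of the scattered field were obtained in \cite{ALRY}. These results leave two basic questions open. How high can the fundamental frequency of a given amount of metal be? And since surface modes disappear as the particle shrinks, how much metal guarantees that one remains?

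We answer both questions. Our main result states that, \emph{for every $h>0$, the ball has a strictly higher fundamental frequency than any other Lipschitz particle of the same volume}. No convexity, symmetry or topological assumption is made. The inequality holds in a sharp quantitative form, with a constant independent of $h$. It follows that every particle of volume greater than $\frac{4\pi}{3}(15/2)^{3/2}h^3$ supports a surface plasmon, and that this threshold cannot be lowered.

As $h\to0$ the theorem yields the $1/6$ inequality. As $h\to\infty$ it yields the Szeg\H{o}--Weinberger inequality for the Neumann Laplacian in $\R^3$ \cite{Szego,Weinberger}, in the sharp quantitative form of Brasco and Pratelli \cite{BP}. To our knowledge no case with $0<h<\infty$ was known. The proofs of the two limits do not extend to this range. The trial charges of \cite{CS} lie on the boundary and so have infinite compression energy. Weinberger's radial trial functions miss the screening layer of a non-spherical particle. Nor is the result perturbative: the first-order blue shift involves the $L^2$ norm of a surface charge, which the volume does not control.

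Our trial charges are built on a foliation adapted to the particle. We erode $D$ with normal velocity equal to its equilibrium charge density, which writes Lebesgue measure on $D$ as a superposition of equilibrium measures of nested sets. This is the contraction of a Hele-Shaw bubble \cite{DF,EE}, and decompositions of this kind are familiar in logarithmic potential theory \cite{BR,HM}. On each layer we place the equilibrium measure multiplied by a coordinate function. The Coulomb energy of this charge can be estimated through the isocapacitary inequality, and different layers interact exactly as concentric spheres do, up to an error field that we control. The kinetic energy is bounded below by the translation method from the theory of composites \cite{Tartar,Milton}. The flow and the translation inequality are classical. The trial charges and the estimates on them are the new ingredients.

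Section~\ref{sec:model} recalls the model and puts it in variational form. Section~\ref{sec:layers} constructs the equilibrium layers and studies the charges they carry. The main result is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:cons} draws its consequences, and Section~\ref{sec:end} contains closing remarks. Computations with Bessel functions are collected in the appendix.

We write $|X|$ for the volume of $X\subset\R^3$, $X^c$ for its complement and $\one_X$ for its indicator function. The norm of $L^2(X)$ is $\|\cdot\|_X$, with the subscript omitted when $X=\R^3$. The space $L^2_0(D)$ consists of the functions of mean zero, extended by zero outside $D$, and $\dot H^1$ is the homogeneous Sobolev space on $\R^3$.

\section{The hydrodynamic Drude model and its energies}\label{sec:model}
Let $D\subset\R^3$ be a bounded connected Lipschitz domain, occupied by metal and surrounded by vacuum. Let $\nu$ be its outward normal and $h>0$ the screening length. The nonlocal plasmonic eigenvalue problem of \cite{LRY} asks for $\varepsilon\ne1$ and a non-trivial triple $\rho,u\in H^1(D)$, $v\in H^1_{\mathrm{loc}}(\R^3\setminus\overline D)$ with
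\begin{equation}\label{eq:system}
\left|\begin{array}{ll}
h^2\Delta\rho=\dfrac{\varepsilon}{\varepsilon-1}\rho,\qquad h\Delta u=-\rho&\text{in }D,\\[8pt]
\Delta v=0&\text{in }\R^3\setminus\overline D,\\[3pt]
u=v,\qquad \partial_\nu u=\partial_\nu v=-h\,\partial_\nu\rho&\text{on }\partial D,\\[3pt]
v(x)\to0&\text{as }|x|\to\infty.
\end{array}\right.
\end{equation}
We use the spectral parameter
\[
\lambda:=\frac1{1-\varepsilon},
\]
which equals $\omega^2/\omega_p^2$ for a lossless Drude metal. \emph{Surface modes} are those with $\varepsilon<0$, that is, with $0<\lambda<1$.

\subsection{Variational formulation}
Let $\GG$ denote convolution with $1/(4\pi|x|)$. For $\rho\in L^2_0(D)$, let $w=\NN\rho$ be the mean-zero solution of $-\Delta w=\rho$ in $D$, $\partial_\nu w=0$ on $\partial D$. The potential and kinetic energies are the quadratic forms
\[
\PP[\rho]:=h^2\|\rho\|_D^2+\|\nabla\GG\rho\|^2,\qquad \TT[\rho]:=\|\nabla\NN\rho\|_D^2 .
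\]

\begin{proposition}\label{prop:var}
The eigenvalues $\lambda$ of \eqref{eq:system} form a sequence of positive numbers tending to infinity. The smallest is
\begin{equation}\label{eq:rayleigh}
\lambda_1(D,h)=\min_{0\neq\rho\in L^2_0(D)}\frac{\PP[\rho]}{\TT[\rho]}.
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{eq:system} holds, then $hu$ and $hv$ are the restrictions of $\GG\rho$. The function $w=h^2\rho+\GG\rho$ satisfies $-\Delta w=\lambda\rho$ in $D$ and $\partial_\nu w=0$. Hence $\rho\in L^2_0(D)$ and
\begin{equation}\label{eq:pencil}
h^2\rho+\GG\rho-\lambda\NN\rho\quad\text{is constant in }D.
\end{equation}
Conversely, if $\rho\in L^2_0(D)$ satisfies \eqref{eq:pencil}, then $\rho\in H^1(D)$ and these steps can be reversed. Now \eqref{eq:pencil} is the eigenvalue equation for the pair of forms $(\PP,\TT)$. The form $\PP$ defines an equivalent Hilbert norm on $L^2_0(D)$, and $\TT$ is compact and positive definite, so the spectral theorem applies.
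\end{proof}

By a change of variables, $\lambda_1(RD,h)=\lambda_1(D,h/R)$ for $R>0$.

\subsection{A lower bound for the kinetic energy}
We shall test \eqref{eq:rayleigh} with three charges $\brho=(\rho_1,\rho_2,\rho_3)$ at once, and write $\PP[\brho]$ and $\TT[\brho]$ for the sums over the components. To a compactly supported vector measure $\brho$ of finite Coulomb energy we associate the field
\[
Q[\brho]:=(\diver\GG\brho,\ \curl\GG\brho)\in L^2(\R^3;\R\times\R^3).
\]
A superscript $0$ denotes the scalar component of such a field. By Plancherel's theorem,
\begin{equation}\label{eq:Qnorm}
\|Q[\brho]\|^2=\sum_i\|\nabla\GG\rho_i\|^2=\iint\frac{d\brho(x)\cdot d\brho(y)}{4\pi|x-y|}.
\end{equation}
The next lemma is an instance of the translation method \cite{Tartar,Milton}.

\begin{lemma}\label{lem:kinetic}
Let $\brho\in L^2_0(D)^3$ and $q=Q[\brho]$. Then
\[
\TT[\brho]\ge\|q\|^2+\frac12\|q\|_{D^c}^2+\frac1{2|D|}\Big(\int_D(\brho\cdot x-q^0)\,dx\Big)^2 .
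\]
\end{lemma}

\begin{proof}
For a $3\times3$ matrix $Z$ put
\[
\mathsf q(Z)=(\tr Z,\ Z_{32}-Z_{23},\ Z_{13}-Z_{31},\ Z_{21}-Z_{12}),
\]
so that $q=\mathsf q(\nabla\GG\brho)$. Let $A_{ij}=\one_D\,\partial_j\NN\rho_i$ and $Z=A-\nabla\GG\brho$. By the Neumann condition, the rows of $Z$ are divergence free in $\R^3$. They are therefore orthogonal to gradients, and $\TT[\brho]=\|A\|^2=\|q\|^2+\|Z\|^2$.

The Fourier transform of $Z$ satisfies $\hat Z(\xi)\xi=0$. The quantity $|\mathsf q(\hat Z)|^2=|\tr\hat Z|^2+\frac12|\hat Z-\hat Z^{\mathsf T}|^2$ is rotation invariant, so we may compute it in a frame whose third axis is along $\xi$. In that frame the third column of $\hat Z$ vanishes, and
\[
|\mathsf q(\hat Z)|^2=|\hat Z_{11}+\hat Z_{22}|^2+|\hat Z_{21}-\hat Z_{12}|^2+|\hat Z_{31}|^2+|\hat Z_{32}|^2\le2|\hat Z|^2 .
\]
Since $A=0$ outside $D$, it follows that
\[
2\|Z\|^2\ge\|\mathsf q(A)-q\|^2\ge\|q\|_{D^c}^2+\frac1{|D|}\Big(\int_D(\tr A-q^0)\,dx\Big)^2 .
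\]
Finally, $\int_D\tr A=\sum_i\int_D\nabla\NN\rho_i\cdot\nabla x_i=\int_D\brho\cdot x$.
\end{proof}

\section{Decomposition of a particle into equilibrium layers}\label{sec:layers}
In this section and the next, we normalise the volume by $|D|=4\pi/3$ unless stated otherwise.

\subsection{Equilibrium measures}
We recall some classical facts \cite{Landkof,PS}. A compact set $K\subset\R^3$ carries an equilibrium measure $\sigma_K$. Its potential $\varphi_K=\GG\sigma_K$ is at most $1$ everywhere and equals $1$ on $K$ outside a set of zero capacity. Its mass is
\[
\sigma_K(K)=\|\nabla\varphi_K\|^2=4\pi c_K,
\]
where the capacity $c_K$ of a ball is its radius. If $K\subset K'$, then $\sigma_K$ is the balayage of $\sigma_{K'}$ onto $K$, and
\begin{equation}\label{eq:nested}
\|\nabla(\varphi_{K'}-\varphi_K)\|^2=4\pi(c_{K'}-c_K).
\end{equation}
The isocapacitary inequality states that
\begin{equation}\label{eq:isocap}
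|\{\psi\ge1\}|\le\frac{4\pi}3\Big(\frac{\|\nabla\psi\|^2}{4\pi}\Big)^3,\qquad\psi\in\dot H^1 .
\end{equation}

\begin{lemma}\label{lem:sub}
Let $K\subset K'$ be compact. Let $F$ be continuous on $\R^3$, subharmonic outside $K$, and zero at infinity. Then $\int F\,d\sigma_{K'}\le\int F\,d\sigma_K$.
\end{lemma}

\begin{proof}
Let $\varpi_x$ be the balayage onto $K$ of the Dirac mass at $x$. It is harmonic measure when $x\notin K$, and it is the Dirac mass itself for quasi-every $x\in K$. Thus $F(x)\le\int F\,d\varpi_x$ quasi-everywhere. Integrating against $\sigma_{K'}$ gives the claim, because $\int\varpi_x\,d\sigma_{K'}(x)=\sigma_K$.
\end{proof}

\subsection{The erosion flow}
We use the weak Hele-Shaw flow defined by an obstacle problem; compare \cite{DF,EE,BR,HM}. We include the construction, which needs no regularity of the free boundary.

\begin{proposition}\label{prop:flow}
There are $t_*\in(0,\frac12]$ and a decreasing, uniformly bounded family of compact sets $K_t$, $0<t<t_*$, with the following properties. Write $\sigma_t=\sigma_{K_t}$, $D_t=D\cap K_t$ and $D_0=D$.
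\begin{enumerate}
\item For $0<t<t_*$ we have $|D_t|>0$ and $\one_{D\setminus D_t}\,dx=\int_0^t\sigma_\tau\,d\tau$. Moreover $|D_t|\to0$ as $t\to t_*$.
\item For $0\le\tau<t<t_*$, the gradient of $\GG\one_{D_\tau\setminus D_t}$ vanishes on $K_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t>0$, let $U_t\in\dot H^1$ minimise the strictly convex functional
\[
\frac12\|\nabla U\|^2+\int_D(t-U)_+\,dx .
\]
Truncation gives $0\le U_t\le t$, and one-sided variations give $\one_{D\cap\{U_t<t\}}\le-\Delta U_t\le\one_D$. Hence $U_t$ belongs to $C^1\cap H^2_{\mathrm{loc}}$ and vanishes at infinity. Set $K_t=\{U_t=t\}$. By the strong maximum principle, $K_t$ lies in every closed ball containing $D$. Since $\Delta U_t=0$ almost everywhere on $K_t$, we have $U_t=\GG\one_{D\setminus D_t}$.

Let $0<\tau<t$. On the bounded open set $\{U_t-U_\tau>t-\tau\}$ we have $U_\tau<\tau$, so $U_t-U_\tau$ is subharmonic there. The set is therefore empty. This implies $K_t\subset K_\tau$. Both $U_t$ and $U_\tau$ are maximal on $K_t$, which proves the second assertion; the case $\tau=0$ corresponds to $U_0=0$.

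The function $(U_t-U_\tau)/(t-\tau)$ is the potential of a bounded non-negative density carried by $K_\tau$. It is at most $1$ and equals $1$ on $K_t$. With $\varphi_t=\varphi_{K_t}$, the domination principle gives
\[
\varphi_t\le\frac{U_t-U_\tau}{t-\tau}\le\varphi_\tau .
\]
Summing over partitions, and using that $U_\tau\to0$ as $\tau\to0$, we obtain $U_t=\int_0^t\varphi_\tau\,d\tau$. Applying $-\Delta$ gives the identity in the first assertion.

Define $c(t)$, $V(t)$ and $a(t)$ by
\[
c(t)=c_{K_t},\qquad V(t)=|D_t|=\frac{4\pi}3a(t)^3 .
\]
Taking masses in that identity, and applying \eqref{eq:isocap} to $\varphi_t$, we find
\begin{equation}\label{eq:ac}
a(0)=1,\qquad a^2a'=-c\ \text{ a.e.},\qquad c\ge a .
\end{equation}
Thus $(a^2)'\le-2$ while $a>0$, so $a$ first vanishes at some $t_*\in(0,\frac12]$.
\end{proof}

For $x\in D$, let $\theta(x)=\sup\{t\in[0,t_*):x\in D_t\}$ be the time at which $x$ is eroded, and put $\theta=0$ outside $D$. By Proposition~\ref{prop:flow} and the monotone class theorem,
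\begin{equation}\label{eq:disint}
\int_Df(x,\theta(x))\,dx=\int_0^{t_*}\!\!\int f(x,t)\,d\sigma_t(x)\,dt
\end{equation}
for every bounded Borel function $f$. We measure the departure of a layer from a sphere by its isocapacitary deficit
\[
\delta(t):=\frac{4\pi}3\big(c(t)^3-a(t)^3\big).
\]
Since $z^3-1\ge3(z-1)$ for $z\ge1$, it satisfies
\begin{equation}\label{eq:deltalin}
\delta\ge3V\Big(\frac ca-1\Big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:mono}
The function $\delta$ is non-increasing.
\end{lemma}

\begin{proof}
We use the theorem of Stein and Weiss \cite{SW} that $|\nabla\psi|^{1/2}$ is subharmonic wherever $\psi$ is harmonic in $\R^3$. The bound that results is close to those of \cite{AM} for smooth conductors.

Let $t$ be a point of differentiability of the monotone function $c$, and put $\psi=(U_{t+\eta}-U_t)/\eta$ for small $\eta>0$. Then $\psi$ is $C^1$ and harmonic outside $K_t$. At infinity $|\nabla\psi|\sim\bar c\,|x|^{-2}$, where $\bar c$ is the mean of $c$ on $(t,t+\eta)$. For $r<t$, apply Lemma~\ref{lem:sub} with $K=K_r$ and with $K'$ a ball of radius tending to infinity. This gives $\int|\nabla\psi|^{1/2}d\sigma_r\ge4\pi\bar c^{1/2}$. By H\"older's inequality,
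\[
\int|\nabla\psi|^2\,d\sigma_r\ge\frac{4\pi\bar c^{\,2}}{c(r)^3}.
\]
We integrate over $r\in(\tau,t)$ and let $\eta\to0$. By \eqref{eq:nested}, $\psi\to\varphi_t$ in $\dot H^1$. Since $\nabla\varphi_\tau=0$ almost everywhere on $D_\tau$, we obtain
\[
4\pi\big(c(\tau)-c(t)\big)=\|\nabla(\varphi_\tau-\varphi_t)\|^2\ge\|\nabla\varphi_t\|^2_{D_\tau\setminus D_t}\ge4\pi c(t)^2\int_\tau^t\frac{dr}{c(r)^3}.
\]
Letting $\tau\to t$ gives $-c'\ge1/c$. By \eqref{eq:ac}, $-(c^3)'\ge3c=-(a^3)'$ almost everywhere. The claim follows because $c^3$ is non-increasing and $a^3$ is Lipschitz.
\end{proof}

\subsection{Dipolar charges on the layers}
Let $x_t$ be the centre of mass of $\sigma_t$. We define
\[
\brho_t:=(x-x_t)\,\sigma_t,\qquad q_t:=Q[\brho_t],\qquad I(t):=\int|x-x_t|^2\,d\sigma_t .
\]
Each component of $\brho_t$ has total charge zero. If $D$ is a ball, then $q_t=(\one_{D_t},0)$ and $I=3V$. In general we introduce the errors
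\[
e_t:=q_t-(\one_{D_t},0),\qquad M(t):=I(t)-3V(t).
\]
The map $t\mapsto q_t\in L^2$ is bounded and weakly measurable, hence Bochner integrable. The following three properties are the basis of the proof.

\begin{proposition}\label{prop:layers}
Let $0<t<t_*$.
\begin{enumerate}
\item The field $e_t$ vanishes almost everywhere on $D_t$, and $\int_{D_\tau}e_t^0\,dx=0$ for all $\tau\in[0,t_*)$.
\item We have $M(t)\ge3\delta(t)$ and $M(t)\ge\|e_t\|^2+2\delta(t)$.
\item For almost every $t$, and every bounded non-increasing function $\Pi$,
\[
\int_D\Pi(\theta(x))\,|e_t|^2\,dx\le\Big(\frac1t\int_0^t\Pi(\tau)\,d\tau\Big)\|e_t\|_D^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For the first two assertions we translate so that $x_t=0$.

\smallskip
\noindent\emph{First assertion.} Write $y=x-(x-y)$ in the integrals defining $q_t$. Since the Coulomb kernel is radial and homogeneous of degree $-1$, we get
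\[
q_t=(\varphi_t+x\cdot\nabla\varphi_t,\ \nabla\varphi_t\times x).
\]
Almost everywhere on $K_t$ we have $\varphi_t=1$ and $\nabla\varphi_t=0$. So $e_t=0$ almost everywhere on $D_t$, which also settles the case $\tau\ge t$. For $\tau<t$, Fubini's theorem and Proposition~\ref{prop:flow} give
\[
\int_{D_\tau}e_t^0\,dx=\int_{D_\tau\setminus D_t}\diver\GG\brho_t\,dx=-\int\nabla\GG\one_{D_\tau\setminus D_t}\cdot d\brho_t=0 .
\]

\smallskip
\noindent\emph{Second assertion.} Write $c=c(t)$. Since $\varphi_t(0)\le1$, the mean of $1/|x|$ with respect to $\sigma_t$ is at most $1/c$. By Jensen's inequality the mean of $|x|^2$ is at least $c^2$. Thus $I\ge4\pi c^3$, which is $M\ge3\delta$.

Next we insert $2x\cdot y=|x|^2+|y|^2-|x-y|^2$ in \eqref{eq:Qnorm}. As $\varphi_t=1$ holds $\sigma_t$-almost everywhere,
\begin{equation}\label{eq:IJ}
V+\|e_t\|^2=\|q_t\|^2=I-J,\qquad J:=\frac1{8\pi}\iint|x-y|\,d\sigma_t(x)\,d\sigma_t(y).
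\end{equation}
It remains to show that $J\ge2(V+\delta)=\frac{8\pi}3c^3$.

Let $B_L$ be the centred ball of radius $L$. As $L\to\infty$, uniformly for bounded $x$ and $y$,
\[
\int_{B_L}\frac{dz}{16\pi^2|z-x|\,|z-y|}=\frac L{4\pi}-\frac{|x-y|}{8\pi}+O(L^{-1}).
\]
Indeed, Newton's theorem makes this formula exact for the ball centred at $x$, and moving the centre changes the integral by $O(L^{-1})$. Consequently
\begin{equation}\label{eq:renorm}
\int_{B_L}\varphi_t^2\,dz=4\pi c^2L-J+O(L^{-1}).
\end{equation}
For $0<\beta\le1$ we have $\|\nabla\min(\varphi_t,\beta)\|^2=\int\min(\varphi_t,\beta)\,d\sigma_t=4\pi c\beta$. By \eqref{eq:isocap}, $|\{\varphi_t\ge\beta\}|\le\frac{4\pi}3(c/\beta)^3$. The symmetric decreasing rearrangement of $\varphi_t$ is therefore at most $\min(1,c/|z|)$. For $L>c$ this gives
\[
\int_{B_L}\varphi_t^2\,dz\le\int_{B_L}\min(1,c/|z|)^2\,dz=4\pi c^2L-\frac{8\pi}3c^3 .
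\]
Comparison with \eqref{eq:renorm} proves the bound on $J$.

\smallskip
\noindent\emph{Third assertion.} Let $t$ be a Lebesgue point of $t\mapsto q_t\in L^2$, and let $\bar q=\eta^{-1}\int_t^{t+\eta}q_r\,dr$. By \eqref{eq:disint}, $\bar q$ is the field of a bounded density carried by $K_t$. It is continuous, zero at infinity, and harmonic outside $K_t$. Lemma~\ref{lem:sub}, applied to $F=|\bar q|^2$, shows that $\tau\mapsto\int|\bar q|^2d\sigma_\tau$ is non-decreasing on $(0,t)$. Chebyshev's integral inequality and \eqref{eq:disint} now give
\[
\int_{D\setminus D_t}\Pi(\theta)\,|\bar q|^2\,dx=\int_0^t\Pi(\tau)\int|\bar q|^2\,d\sigma_\tau\,d\tau\le\Big(\frac1t\int_0^t\Pi\Big)\|\bar q\|^2_{D\setminus D_t}.
\]
We let $\eta\to0$, and recall that $e_t=q_t$ outside $D_t$ and $e_t=0$ on $D_t$.
\end{proof}

\section{The fundamental nonlocal plasmon}\label{sec:main}

\subsection{Review: the sphere}
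Let $j_\ell$ be the spherical Bessel functions. To treat frequencies below and above $\omega_p$ together, we use the entire functions
\[
b_\ell(\zeta):=\sum_{n\ge0}\frac{\zeta^n}{2^n\,n!\,(2n+2\ell+1)!!},\qquad b_\ell(-k^2)=\frac{j_\ell(k)}{k^\ell}.
\]
They are positive and increasing on $(-\pi^2,\infty)$. Comparing coefficients gives
\begin{equation}\label{eq:bessel}
2b_\ell'=b_{\ell+1},\qquad b_{\ell-1}=(2\ell+1)b_\ell+\zeta b_{\ell+1},\qquad\int_0^ar^{2\ell+2}b_\ell(\zeta r^2)\,dr=a^{2\ell+3}b_{\ell+1}(\zeta a^2).
\end{equation}
The dispersion relation of the sphere is classical \cite{Ruppin,LRY}. The facts that we need about it are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:ball}
Let $\Lambda(h)$ be the first eigenvalue of the unit ball.
\begin{enumerate}
\item $\Lambda(h)$ is the unique $\lambda\in(0,1+\pi^2h^2)$ such that
\begin{equation}\label{eq:disp}
h^2b_0(\zeta)=2\lambda\,b_2(\zeta),\qquad\zeta:=\frac{1-\lambda}{h^2}.
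\end{equation}
Its eigenspace is spanned by the three components of $b_1(\zeta|x|^2)\,x$.
\item We have $\frac13<\Lambda(h)\le\frac13+\sqrt{2/3}\,h+5h^2$, and $\Lambda(h)=\frac13+\sqrt{2/3}\,h+o(h)$ as $h\to0$. The number $\Lambda(h)-1$ has the sign of $h^2-\frac2{15}$.
\item If $\zeta<0$ in \eqref{eq:disp}, then $b_0(\zeta)>0.41$, $b_1(\zeta)>\frac15$, and
\[
4\int_0^1b_1(\zeta r^2)^2\,r\,dr\le2.85\,b_0(\zeta)\int_0^1b_1(\zeta r^2)\,r\,dr .
\]
\end{enumerate}
\end{lemma}

\subsection{Definition of the trial charges}
Fix $h>0$, let $\lambda=\Lambda(h)$, and let $\zeta$ be as in \eqref{eq:disp}. Put
\[
S:=b_0(\zeta),\qquad s(t):=b_1\big(\zeta a(t)^2\big).
\]
If $\zeta\ge0$, then $s$ is non-increasing and $s\le S/3$ by \eqref{eq:bessel}. If $\zeta<0$, then $s$ is non-decreasing and $\frac15\le s\le\frac13<0.95\,S$.

We transplant the fundamental mode of the ball to $D$ by setting
\begin{equation}\label{eq:trial}
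\brho(x):=s(\theta(x))\,\big(x-x_{\theta(x)}\big)\qquad\text{for almost every }x\in D .
\end{equation}
On $(0,t_*)$ we introduce the measures
\[
d\mu:=s\,dt,\qquad d\mu_0:=\frac ca\,d\mu=s\,a\,|da|,\qquad\tilde\mu:=\mu_0-\mu\ge0 .
\]
In the variable $a\in(0,1)$, the measure $\mu_0$ does not depend on $D$.

By \eqref{eq:disint}, $\brho\,dx=\int\brho_t\,d\mu$. In particular $\brho\in L^2_0(D)^3$, and
\begin{equation}\label{eq:moments}
\|\brho\|_D^2=\int sI\,d\mu,\qquad\int_D\brho\cdot x\,dx=\int I\,d\mu .
\end{equation}
Let $q=Q[\brho]=\int q_t\,d\mu$ and $E=\int e_t\,d\mu$. The first assertion of Proposition~\ref{prop:layers} says that every $e_t$ is orthogonal to every $(\one_{D_\tau},0)$. Hence
\begin{equation}\label{eq:orth}
\|q\|^2=\BB(\mu,\mu)+\|E\|^2,\qquad\int_Dq^0\,dx=\int V\,d\mu,\qquad q=E\ \text{ in }D^c,
\end{equation}
where
\[
\BB(\mu,\mu'):=\iint\min\big(V(t),V(\tau)\big)\,d\mu(t)\,d\mu'(\tau).
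\]

Below the plasma frequency the field $E$ enters our estimate with an unfavourable sign. The next lemma controls it.

\begin{lemma}\label{lem:schur}
There is an absolute constant $\alpha\in(\frac12,1)$ such that, if $\zeta\ge0$,
\[
\zeta\Big(\|E\|_D^2+\frac34\|E\|_{D^c}^2\Big)\le\alpha\int(S-s)\,\|e_t\|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
We may assume $\zeta>0$. Let $f$ solve
\[
\Big(1-\frac y3\Big)f'(y)=\max\Big(\frac34,\frac{1+f(y)}2\Big)\quad\text{on }[0,1],\qquad f(0)=0 .
\]
Then $f'$ is positive and increasing. Separation of variables shows that $f(1)<1$, because
\[
\int_0^1\frac{dy}{1-y/3}=3\log\frac32<1.22<\frac23+2\log\frac43=\int_0^1\frac{df}{\max(\frac34,\frac{1+f}2)} .
\]
Set $\alpha=\frac12(1+f(1))$. From $f(1)\le\alpha$ and $(1-f(1))(1-f(y))\ge0$ we get
\begin{equation}\label{eq:f}
\max\Big(\frac34f(1),\frac{f(1)+f(y)}2\Big)\le\alpha\Big(1-\frac y3\Big)f'(y).
\end{equation}

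Let $y(t)=b_0(\zeta a(t)^2)/S\in(0,1]$. This function is decreasing, and \eqref{eq:bessel} gives $|dy|=(\zeta/S)\,d\mu_0$ and $s\le Sy/3$. Define
\[
p(t)=f'(y(t)),\qquad\Pi(t)=\frac\zeta S\int_t^{t_*}p\,d\mu .
\]
Since $\mu\le\mu_0$, we have $\Pi(t)\le f(y(t))$. The function $\Pi$ is decreasing, and it is convex because $ps$ is non-increasing. Therefore
\begin{equation}\label{eq:Pi}
\Pi(0)\le f(1),\qquad\frac1t\int_0^t\Pi\le\frac{f(1)+f(y(t))}2 .
\end{equation}

For almost every pair $(x,t)$ with $t<\theta(x)$ we have $e_t(x)=0$. The Cauchy--Schwarz inequality thus gives
\[
\frac\zeta S\,|E(x)|^2\le\Pi(\theta(x))\int\frac{|e_t(x)|^2}{p(t)}\,d\mu(t)\qquad\text{for almost every }x\in\R^3 .
\]
We integrate this over $D$, using the third assertion of Proposition~\ref{prop:layers}, and over $D^c$, where $\theta=0$. By \eqref{eq:Pi} and \eqref{eq:f},
\[
\frac\zeta S\Big(\|E\|_D^2+\frac34\|E\|_{D^c}^2\Big)\le\alpha\int\Big(1-\frac y3\Big)\|e_t\|^2\,d\mu\le\frac\alpha S\int(S-s)\,\|e_t\|^2\,d\mu .\qedhere
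\]
\end{proof}

\subsection{Main result}
The Fraenkel asymmetry of $D$ is
\[
\As(D):=\min\Big\{\frac{|D\triangle B|}{2|D|}:\ B\text{ is a ball with }|B|=|D|\Big\}\in[0,1).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Let $D\subset\R^3$ be a bounded connected Lipschitz domain of any volume, and let $B$ be a ball of the same volume. Then, for every $h>0$,
\begin{equation}\label{eq:main}
\lambda_1(D,h)\le\big(1-\kappa\,\As(D)^2\big)\,\lambda_1(B,h).
\end{equation}
In particular $\lambda_1(D,h)\le\lambda_1(B,h)$, with equality only if $D$ is a ball.
\end{theorem}

\begin{proof}
By scaling we may take $|D|=4\pi/3$. We keep the notation above, so that $\lambda=\lambda_1(B,h)$. The main part of the proof is to show that the trial charges \eqref{eq:trial} satisfy
\begin{equation}\label{eq:goal}
W:=h^{-2}\big(\lambda\,\TT[\brho]-\PP[\brho]\big)\ge\kappa_0\,S\int M\,d\mu
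\end{equation}
with an absolute constant $\kappa_0>0$. Since $M\ge0$, this already gives $\lambda_1(D,h)\le\lambda$.

\medskip
\noindent\textbf{Reduction to the errors.}
Let $X=\int(I-V)\,d\mu=\int(2V+M)\,d\mu$. Lemma~\ref{lem:kinetic}, together with \eqref{eq:moments} and \eqref{eq:orth}, gives
\[
W\ge\frac{\lambda X^2}{2h^2|D|}-\int s\,(3V+M)\,d\mu-\zeta\BB(\mu,\mu)-\zeta\|E\|^2+\frac\lambda{2h^2}\|E\|_{D^c}^2 .
\]
Put $X_0=\int V\,d\mu_0$. By \eqref{eq:bessel}, $X_0=b_2(\zeta)|D|$. The dispersion relation \eqref{eq:disp} then shows that the first term equals $SX^2/(4X_0)$, which is at least $S(X-X_0)$. Hence
\begin{equation}\label{eq:W}
W\ge\HH+\int(S-s)M\,d\mu-\zeta\|E\|^2+\frac\lambda{2h^2}\|E\|^2_{D^c},
\end{equation}
where
\[
\HH:=\int(2S-3s)V\,d\mu-S\int V\,d\mu_0-\zeta\BB(\mu,\mu).
\]
With $a=a(t)$, the identities \eqref{eq:bessel} give
\begin{align}
\zeta\int\min\big(V(t),V(\tau)\big)\,d\mu_0(\tau)
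&=\zeta V(t)\Big(\frac1{a^3}\int_0^ar^4b_1(\zeta r^2)\,dr+\int_a^1r\,b_1(\zeta r^2)\,dr\Big)\nonumber\\
&=V(t)\big(\zeta a^2b_2(\zeta a^2)+S-b_0(\zeta a^2)\big)=\big(S-3s(t)\big)V(t).\label{eq:ballid}
\end{align}
We substitute $\mu=\mu_0-\tilde\mu$ in $\HH$ and use \eqref{eq:ballid}. The terms that involve only $\mu_0$ cancel, leaving
\begin{equation}\label{eq:H}
\HH=-3\int sV\,d\tilde\mu-\zeta\BB(\tilde\mu,\tilde\mu).
\end{equation}
Note also that $3V\,d\tilde\mu\le\delta\,d\mu$ by \eqref{eq:deltalin}.

\medskip
\noindent\textbf{The surface regime $\zeta\ge0$.}
By \eqref{eq:ballid},
\[
\zeta\BB(\tilde\mu,\tilde\mu)\le\zeta\BB(\tilde\mu,\mu_0)=\int(S-3s)V\,d\tilde\mu .
\]
Thus $\HH\ge-S\int V\,d\tilde\mu\ge-\frac S3\int\delta\,d\mu$. Since $\lambda>\frac13$, we have $\lambda/(2h^2)\ge\zeta/4$, so Lemma~\ref{lem:schur} applies to the last two terms of \eqref{eq:W}. Using $\|e_t\|^2\le M-2\delta$, we find
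\[
W\ge\int(S-s)\big((1-\alpha)M+2\alpha\delta\big)\,d\mu-\frac S3\int\delta\,d\mu\ge\frac23(1-\alpha)\,S\int M\,d\mu .
\]
The last step uses $S-s\ge\frac23S$ and $\alpha>\frac12$.

\medskip
\noindent\textbf{The bulk regime $\zeta<0$.}
Now the terms of \eqref{eq:W} containing $E$ are non-negative, and \eqref{eq:H} gives $\HH\ge-\int s\delta\,d\mu$. As $s<0.95\,S$ and $M\ge3\delta$,
\[
W\ge0.05\,S\int M\,d\mu+\int(2.85\,S-4s)\,\frac{\delta a}c\,d\mu_0 .
\]
The factor $2.85\,S-4s$ is non-increasing in $t$, and its integral against $\mu_0$ is non-negative by the third assertion of Lemma~\ref{lem:ball}. The factor
\[
\frac{\delta a}c=\delta\Big(1+\frac\delta V\Big)^{-1/3}
\]
is non-negative, and is a non-decreasing function of each of $\delta$ and $V$. By Lemma~\ref{lem:mono} it is non-increasing in $t$. Chebyshev's integral inequality shows that the last integral is non-negative. This completes the proof of \eqref{eq:goal}.

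\medskip
\noindent\textbf{The quantitative estimate.}
We first bound $\PP[\brho]$. The total mass $m$ of $\mu$ satisfies
\[
m\le\int_0^1r\,b_1(\zeta r^2)\,dr\le5\int_0^1r^4\,b_1(\zeta r^2)\,dr=5b_2(\zeta)\le\frac{15}2h^2S .
\]
The second inequality follows from Chebyshev's inequality when $\zeta\ge0$, and from $\frac15\le s\le\frac13$ when $\zeta<0$. The last follows from \eqref{eq:disp} and $\lambda>\frac13$. By \eqref{eq:IJ}, $\|q\|^2\le m\int\|q_t\|^2d\mu\le m\int I\,d\mu$. Since $s\le S$, we obtain $\PP[\brho]\le9h^2S\int I\,d\mu$.

Let $\overline M=m^{-1}\int M\,d\mu$. By \eqref{eq:rayleigh}, \eqref{eq:goal} and $I\le4\pi+M$,
\begin{equation}\label{eq:ratio}
\frac{\lambda}{\lambda_1(D,h)}-1\ge\frac{h^2W}{\PP[\brho]}\ge\frac{\kappa_0}9\cdot\frac{\overline M}{4\pi+\overline M}.
\end{equation}
Next, the mean of $\delta$ with respect to $\mu$ is at least $\frac35$ of its mean with respect to $dt$. For $\zeta\ge0$ this follows from Chebyshev's inequality, since $s$ and $\delta$ are both non-increasing. For $\zeta<0$ it follows from $\frac15\le s\le\frac13$. As $M\ge3\delta$ and $t_*\le\frac12$, we get
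\begin{equation}\label{eq:Mbar}
\overline M\ge3\int_0^{t_*}\delta\,dt .
\end{equation}

Finally we relate this integral to the Coulomb energy of $D$. For $\tau<t$ we have $\int\varphi_\tau\,d\sigma_t=4\pi c(t)$, so \eqref{eq:disint} gives $\int_D\GG\one_D=2\int_0^{t_*}V\,dt$. By \eqref{eq:ac},
\[
\int_B\GG\one_B=\frac{8\pi}{15}=2\int_0^{t_*}V\,\frac ca\,dt .
\]
Subtracting and using \eqref{eq:deltalin}, we find
\[
\int_B\GG\one_B-\int_D\GG\one_D\le\frac23\int_0^{t_*}\delta\,dt .
\]
Burchard and Chambers \cite[Theorem~1]{BC} proved that, for every set $D\subset\R^3$ of volume $4\pi/3$, the left-hand side is at least an absolute positive constant times $\As(D)^2$. Combining this with \eqref{eq:ratio} and \eqref{eq:Mbar}, and recalling that $\As(D)<1$, we obtain \eqref{eq:main}.
\end{proof}

\begin{remark}
The exponent $2$ is optimal for every $h$. Let $B^\eta$ be the image of the unit ball under the time-$\eta$ flow of the divergence-free field $\nabla(x_1^4+x_2^4+x_3^4-\frac35|x|^4)$. Then $|B^\eta|=|B|$, and $\As(B^\eta)$ is comparable to $|\eta|$ for small $\eta$. Pulled back to $B$, the forms $\PP$ and $\TT$ depend smoothly on $\eta$ and are invariant under the symmetries of the cube. These symmetries act irreducibly on the first eigenspace, so the eigenvalue does not split and is smooth in $\eta$. It is maximal at $\eta=0$, whence $\lambda_1(B^\eta,h)=\Lambda(h)+O(\eta^2)$.
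\end{remark}

\section{Consequences}\label{sec:cons}
In this section $R$ denotes the radius of the ball with the same volume as $D$.

\subsection{The limit of the blue shift}
Let $\omega_1=\omega_p\sqrt{\lambda_1(D,h)}$ be the fundamental frequency. Theorem~\ref{thm:main} and the second assertion of Lemma~\ref{lem:ball} give the next two results.

\begin{corollary}[Universal frequency bound]
For every bounded connected Lipschitz domain and every $h>0$,
\[
\frac{\omega_1^2}{\omega_p^2}\le\Lambda\Big(\frac hR\Big)\le\frac13+\sqrt{\frac23}\,\frac hR+5\,\frac{h^2}{R^2}.
\]
The first bound is attained by the ball, and neither $\frac13$ nor $\sqrt{2/3}$ can be decreased in the second.
\end{corollary}

There is no corresponding lower bound. The operator $\GG$ has norm at most $R^2/2$ on $L^2(D)$. On a cylinder $\{0<x_1<L\}$ of the given volume, the charge $\cos(\pi x_1/L)$ therefore gives $\lambda_1\le(h^2+R^2/2)\pi^2/L^2$, which tends to zero as $L\to\infty$.

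\subsection{Existence of surface plasmons}
The number of surface modes is finite \cite{LRY}, and it may be zero. We can now say exactly which volumes rule this out.

\begin{corollary}[Critical volume]
Let
\[
V_*=\frac{4\pi}3\Big(\frac{15}2\Big)^{3/2}h^3\approx86.04\,h^3 .
\]
Every bounded connected Lipschitz domain with $|D|\ge V_*$ has a surface mode, with the sole exception of the ball of volume $V_*$. A ball of volume at most $V_*$ has none.
\end{corollary}

\subsection{Consistency with known inequalities}
As $h\to0$, the eigenvalue $\lambda_1(D,h)$ decreases to the infimum of $\|\nabla\GG\rho\|^2/\TT[\rho]$. By density, this infimum may be taken over all neutral charges in the dual of $H^1(D)$. That space splits, orthogonally for both forms, into boundary charges and charges whose potential vanishes outside $D$. On the latter the quotient equals $1$. On the former its infimum is $\frac12-k_1$, where $k_1$ is the top of the spectrum of the Neumann--Poincar\'e operator on mean-zero densities in $H^{-1/2}(\partial D)$. Theorem~\ref{thm:main} therefore gives $k_1\ge\frac16$, in agreement with \cite{CS}.

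For the other limit, let $\lambda_1^{\mathrm N}(D)$ be the first non-zero Neumann eigenvalue of the Laplacian. Since $0\le\|\nabla\GG\rho\|^2\le\TT[\rho]$, we have
\[
h^2\lambda_1^{\mathrm N}(D)\le\lambda_1(D,h)\le h^2\lambda_1^{\mathrm N}(D)+1 .
\]
Dividing \eqref{eq:main} by $h^2$ and letting $h\to\infty$ gives $\lambda_1^{\mathrm N}(D)\le(1-\kappa\As(D)^2)\lambda_1^{\mathrm N}(B)$. This is the three-dimensional case of \cite{Weinberger,BP}. Neither limiting inequality was used in the proof.

\section{Concluding remarks}\label{sec:end}
We have shown that the ball maximises the fundamental plasmon frequency at every ratio of screening length to particle size. Corners, roughness and cavities can change the screening layer greatly, but they cannot raise this frequency above that of a sphere made of the same metal. The hydrodynamic model thus joins the isoperimetric inequalities for the Neumann--Poincar\'e operator and for the Neumann Laplacian in one family, with a common stability constant.

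The argument uses the dimension three through the constants in Lemma~\ref{lem:kinetic} and Proposition~\ref{prop:layers}. It also uses that the host and the bound electrons of the metal have the same permittivity, as in \cite{LRY}, so that the Coulomb kernel is independent of $D$. We do not know whether the ball remains optimal when these permittivities differ. The theorem concerns the lowest mode, and does not say how strongly that mode couples to a plane wave.

The erosion flow gives an arbitrary body a radial coordinate whose shells obey Newton's theorem. It would be interesting to place higher multipoles on the same layers, in order to bound higher eigenvalues and the number of surface modes in terms of the volume alone.

\begin{thebibliography}{99}\small
\bibitem{AM} V.~Agostiniani and L.~Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations, 59 (2020), Paper No.~6.
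\bibitem{ALRY} H.~Ammari, H.~Lee, M.~Ruiz, and S.~Yu, \emph{Quantitative surface approximations for Maxwell scattering in nonlocal plasmonics}, arXiv:2611.20466, 2026.
\bibitem{BP} L.~Brasco and A.~Pratelli, \emph{Sharp stability of some spectral inequalities}, Geom. Funct. Anal., 22 (2012), pp.~107--135.
\bibitem{BC} A.~Burchard and G.~R. Chambers, \emph{Geometric stability of the Coulomb energy}, Calc. Var. Partial Differential Equations, 54 (2015), pp.~3241--3250.
\bibitem{BR} V.~S. Buyarov and E.~A. Rakhmanov, \emph{Families of equilibrium measures in an external field on the real axis}, Sb. Math., 190 (1999), pp.~791--802.
\bibitem{CS} M.~J. Colbrook and S.~Sadeghi, \emph{A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension}, arXiv:2608.20466, 2026.
\bibitem{DF} E.~DiBenedetto and A.~Friedman, \emph{Bubble growth in porous media}, Indiana Univ. Math. J., 35 (1986), pp.~573--606.
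\bibitem{EE} V.~M. Entov and P.~I. Etingof, \emph{Bubble contraction in Hele-Shaw cells}, Quart. J. Mech. Appl. Math., 44 (1991), pp.~507--535.
\bibitem{HF} \emph{Geometric analysis on spaces of harmonic fields}, preprint, arXiv:2612.49808.
\bibitem{HM} H.~Hedenmalm and N.~Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. Lond. Math. Soc., 106 (2013), pp.~859--907.
\bibitem{Landkof} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{LRY} H.~Lee, M.~Ruiz, and S.~Yu, \emph{Spectral theory of plasmonic resonances in the nonlocal regime}, arXiv:2604.18461, 2026.
\bibitem{Milton} G.~W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.
\bibitem{MS} Y.~Miyanishi and T.~Suzuki, \emph{Eigenvalues and eigenfunctions of double layer potentials}, Trans. Amer. Math. Soc., 369 (2017), pp.~8037--8059.
\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.
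\bibitem{Raza} S.~Raza, S.~I. Bozhevolnyi, M.~Wubs, and N.~A. Mortensen, \emph{Nonlocal optical response in metallic nanostructures}, J. Phys.: Condens. Matter, 27 (2015), 183204.
\bibitem{Ruppin} R.~Ruppin, \emph{Optical properties of a plasma sphere}, Phys. Rev. Lett., 31 (1973), pp.~1434--1437.
\bibitem{Schnitzer} O.~Schnitzer, V.~Giannini, S.~A. Maier, and R.~V. Craster, \emph{Surface plasmon resonances of arbitrarily shaped nanometallic structures in the small-screening-length limit}, Proc. R. Soc. A, 472 (2016), 20160258.
\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math., 103 (1960), pp.~25--62.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal., 3 (1954), pp.~343--356.
\bibitem{Tartar} L.~Tartar, \emph{Estimations fines des coefficients homog\'en\'eis\'es}, in Ennio De Giorgi Colloquium, Res. Notes in Math. 125, Pitman, 1985, pp.~168--187.
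\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{Weinberger} H.~F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal., 5 (1956), pp.~633--636.
\end{thebibliography}

\appendix
\section{Computations for the ball}\label{app}
We prove Lemma~\ref{lem:ball}.

\paragraph{The first eigenvalue}
By separation of variables, the modes of the unit ball have the form $\rho=r^\ell b_\ell(\zeta r^2)Y$, where $Y$ is a spherical harmonic of degree $\ell$ and $\zeta=(1-\lambda)/h^2$. By \eqref{eq:bessel},
\[
\partial_r\rho\big|_{r=1}=(\ell b_\ell+\zeta b_{\ell+1})\,Y,\qquad\GG\rho=\frac{b_{\ell+1}}{2\ell+1}\,r^{-\ell-1}\,Y\quad\text{for }r\ge1,
\]
with all functions $b_\ell$ evaluated at $\zeta$. For $\ell=0$, the condition $\partial_\nu(h^2\rho+\GG\rho)=0$ reads $\lambda b_1=0$, which has no solution with $\lambda>0$ and $\zeta>-\pi^2$. For $\ell\ge1$ and $\zeta>-\pi^2$ it reads
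\begin{equation}\label{eq:displ}
h^2=\lambda\,\frac{\ell+1}\ell\,\frac{b_{\ell+1}(\zeta)}{b_{\ell-1}(\zeta)}.
\end{equation}

Let $k_{\ell,n}$ be the $n$-th positive zero of $j_\ell$. These zeros increase with $\ell$, we have $k_{0,1}=\pi$, and
\[
\frac{b_{\ell+1}(\zeta)}{b_\ell(\zeta)}=\sum_{n\ge1}\frac2{k_{\ell,n}^2+\zeta};
\]
see \cite[Chapter~XV]{Watson}. For $\zeta>-\pi^2$, this ratio is strictly decreasing in both $\ell$ and $\zeta$. So on $0<\lambda<1+\pi^2h^2$ the right-hand side of \eqref{eq:displ} is strictly increasing in $\lambda$ and strictly decreasing in $\ell$. For $\ell=1$ it runs from $0$ to $\infty$. The smallest eigenvalue is therefore the unique root with $\ell=1$, which proves the first assertion.

\paragraph{Bounds for $\Lambda$}
For $\ell=1$ and $\lambda=1$, the right-hand side of \eqref{eq:displ} equals $\frac2{15}$. This gives the sign of $\Lambda-1$. Inserting $b_0=3b_1+\zeta b_2$ in \eqref{eq:disp} yields
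\[
\Lambda=\frac13+h^2z,\qquad z:=\frac{b_1}{b_2}=5+\zeta\,\frac{b_3}{b_2}>0 .
\]
If $\zeta\le0$, then $z\le5$. If $\zeta>0$, then $z\le5+\zeta/z$ by the monotonicity in $\ell$, and so $z\le5+\sqrt\zeta$. Since $h^2\zeta=1-\Lambda<\frac23$, the upper bound follows. As $h\to0$ we have $h^2\zeta\to\frac23$ and $z/\sqrt\zeta\to1$, which gives the expansion.

\paragraph{The bulk regime}
Let $\zeta=-k^2$ with $0<k<\pi$. By \eqref{eq:disp}, $k^2<\lambda/h^2=b_0/(2b_2)$, that is, $2j_2(k)<j_0(k)$. The ratio $j_2/j_0$ is increasing on $(0,\pi)$, and $3j_1'=j_0-2j_2$. Hence $j_1'>0$ on $(0,k]$.

From $j_0(x)=\sin x/x$ and $j_1(x)=(j_0(x)-\cos x)/x$ we find
\[
j_0(1.9)>0.49,\qquad j_1(1.9)>0.43,\qquad0.41<j_0(2.1)<0.412,\qquad j_1(2.1)>0.435 .
\]
In particular $j_1'(2.1)=j_0(2.1)-2j_1(2.1)/2.1<0$. Thus $k<2.1$. It follows that $S=b_0(\zeta)=j_0(k)>0.41$ and $b_1(\zeta)>j_1(2.1)/2.1>\frac15$.

It remains to prove that $4\bar s\le2.85\,S$, where $\bar s$ is the mean of $b_1(\zeta r^2)$ with respect to the measure $b_1(\zeta r^2)\,r\,dr$ on $(0,1)$. If $k\le1.9$, then
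\[
4\bar s\le\tfrac43<2.85\times0.49<2.85\,S .
\]
If $k>1.9$, then $j_1(k)>0.43$. The identities $j_0'=-j_1$ and $(j_0^2+j_1^2)'=-4j_1^2/x$ give
\[
4\bar s=\frac{4\int_0^kj_1(x)^2x^{-1}\,dx}{\int_0^kj_1(x)\,dx}=1+S-\frac{j_1(k)^2}{1-S}<1+S-\frac{0.43^2}{0.59}<S+0.69<2.85\,S .
\]
This proves the third assertion.

\end{document}
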